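\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\key}{key}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Constant-Factor Approximations for Vehicle Routing\\ with a Heterogeneous Fleet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider capacitated vehicle routing with a heterogeneous fleet. An instance consists of a depot, a set of customers with demands in a metric space, and a set of vehicles. Every vehicle has its own capacity, fixed cost and cost per unit distance, and makes at most one tour. The aim is to serve all demands at minimum total cost. For unit or splittable demands, we give an $O(1)$-approximation algorithm that respects every capacity. For unsplittable demands, where even feasibility is NP-hard, we give an $O(1/\eps^2)$-approximation algorithm that exceeds capacities by a factor of at most $2+\eps$. If each vehicle type is in unlimited supply, the excess can be removed, which yields an $O(1)$-approximation for the classical fleet size and mix problem. To our knowledge, these are the first constant-factor guarantees for these problems.
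\end{abstract}

\section{Introduction}

This paper is about routing a fleet whose vehicles differ from one another. Goods must be delivered from a depot to customers located in a metric space. A vehicle that is used drives one closed tour and carries at most its capacity. It incurs a fixed cost, plus a cost proportional to the length of its tour. Capacities, fixed costs and cost rates are arbitrary, and need not be related to one another. We seek tours of minimum total cost, both when a customer must be served by a single vehicle and when deliveries may be split.

The model is a standard one in logistics, where a distributor typically operates vans and trucks of several sizes. With an unlimited supply of each vehicle type, it is the \emph{fleet size and mix} problem, which goes back to Golden {\em et al.} \cite{golden}. With a limited supply, it is the \emph{heterogeneous fixed fleet} problem of Taillard \cite{taillard}. A large literature on heuristics, lower bounds and exact methods has grown around both problems; see the surveys \cite{baldacci,koc}.

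Worst-case guarantees have mostly concerned identical vehicles. Given a $\rho$-approximation for the traveling salesman problem (TSP), tour partitioning achieves the ratio $\rho+1$ for unit or splittable demands \cite{haimovich} and $\rho+2$ for unsplittable demands \cite{altinkemer}. These ratios have since been improved, for example in \cite{blauth,friggstad}. The closest work on heterogeneous vehicles is that of G{\o}rtz {\em et al.} \cite{gortz}. They gave a constant-factor approximation for minimizing the makespan when vehicles have different speeds, have equal capacities and may reload. Li \cite{li} recently improved the constants. As noted in \cite{gortz}, minimizing the total time in that model reduces to using only the fastest vehicle. For the total cost, constant ratios are known for a heterogeneous TSP with two uncapacitated vehicles \cite{bae} and for package delivery by drones of different speeds \cite{erlebach}. None of these results covers vehicles that differ in both capacity and cost.

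In such a fleet, an isolated customer is best served by a vehicle with a low cost rate, whereas a distant cluster is best served by one with a low cost rate per unit of capacity. Large demands fit only into some of the vehicles, and the desirable vehicles may be scarce. To the best of our knowledge, it has been open whether the fleet size and mix problem, or the fixed fleet problem with unit demands, can be approximated within a constant. We answer both questions positively (Corollary~\ref{cor:fsm} and Theorem~\ref{thm:split}). For a fixed fleet and unsplittable demands, we obtain a constant ratio with capacities enlarged by a factor $2+\eps$ (Theorem~\ref{thm:unsplit}). All these problems contain metric TSP, so they admit no approximation scheme unless P${}={}$NP \cite{py}. Our constants are large, and we have not tried to optimize them. In the unsplittable fixed fleet problem some enlargement of capacities is unavoidable, but we do not know whether a factor $1+\eps$ suffices.

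Several of our tools are known. G{\o}rtz {\em et al.} \cite{gortz} group customers into rings of geometrically growing radius. Liu and Tang \cite{liutang}, in busy-time scheduling, round cost rates geometrically and charge one machine of each cheaper type to the most expensive type in use; we apply such a charge to rates and distances together. We also use filtering \cite{linvitter}, trees with doubling budgets \cite{blum}, and knapsack-cover inequalities separated by means of a rounding procedure \cite{carr}. The treatment of large and small capacities in a covering constraint follows \cite{cgk,bansal}. The new ingredients are the treatment of fixed costs and small demands in Section~\ref{sec:unsplit}, and the reduction and rounding in Section~\ref{sec:split}. That reduction leads to a fixed-charge transportation problem whose charges are products of a source weight and a sink weight. Charges that depend on the source alone were handled by Chen {\em et al.} \cite{chen}.

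\section{Problem Definition}

The input to Heterogeneous Vehicle Routing (HVR) consists of a depot $o$, a set $V$ of $n$ customers, a metric $d$ on $V\cup\{o\}$, and a list $\F$ of vehicles. Customer $v$ has a positive integer demand $q_v$, and we write $q(S):=\sum_{v\in S}q_v$. Vehicle $i$ has a positive integer capacity $Q_i$, a fixed cost $f_i\ge0$ and a cost rate $r_i\ge0$. All numbers are rational and encoded in binary.

A solution gives some of the vehicles one closed tour through $o$ each, and specifies integer amounts that they deliver to the customers on their tours. Customer $v$ must receive $q_v$ in total. The \emph{load} of vehicle $i$ is the total amount it delivers, and must not exceed $Q_i$. A vehicle $i$ with a tour of length $L_i$ costs $f_i+r_iL_i$, and an unused vehicle costs nothing. We assume that a solution exists, and denote the minimum total cost by $\OPT$.

In the \emph{unsplittable} setting each customer is served by one vehicle. In the \emph{splittable} setting there is no such restriction. The two settings coincide for unit demands. The fleet size and mix problem is the unsplittable problem in which $\F$ lists vehicle types, each of which may be used any number of times. In the unsplittable setting with a fixed fleet, deciding feasibility is NP-hard already for two vehicles, since it contains \textsc{Partition}. There we allow the algorithm to overload vehicles, while $\OPT$ always refers to the true capacities.

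We may assume that all cost rates, and all distances between distinct points, are positive. Indeed, scale the data to integers and add a tiny $\eta>0$ to each of these numbers. For a given ratio $\rho$, some $\eta$ of polynomial encoding length raises the cost of every solution by at most $1/(2\rho)$. A $\rho$-approximation for the new instance then has true cost at most $\rho\OPT+1/2$. By integrality, this cost is $0$ if $\OPT=0$, and it is at most $(\rho+1/2)\OPT$ otherwise.

Next, we round every cost rate up to a power of two, which loses a factor of at most $2$. From now on, $r_i=2^{\alpha_i}$, and $\OPT$ refers to the rounded instance. We call $\alpha_i$ the \emph{class} of vehicle $i$. Classes range over all integers from $\min_i\alpha_i$ to $\max_i\alpha_i$. Vehicle $i$ belongs to \emph{size group} $k$ if $2^k\le Q_i<2^{k+1}$. We fix an order of the vehicles in which classes are non-decreasing.

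Proofs omitted from the main text appear in the appendices.

\section{Preliminaries}

\subsection{Rings and patches}

\begin{definition}
Customer $v$ lies in \emph{ring} $\ell_v:=\lceil\log_2 d(o,v)\rceil$. A \emph{patch} $P$ is a nonempty set of customers that lie in one ring $\ell(P)$ and can be visited by a path of length at most $2^{\ell(P)}$.
\end{definition}

A nonempty subset of a patch is again a patch. A vehicle of class $\alpha$ can visit a patch $P$ by a round trip from $o$ whose travel cost is at most $3\cdot2^{\alpha+\ell(P)}$. Several round trips of one vehicle can be concatenated and shortcut into one tour. Conversely, tours can be cut into patches with little loss.

\begin{proposition}\label{pro:cut}
Let $U$ be a set of customers on a closed walk through $o$ of length $L$. In polynomial time, $U$ can be partitioned into patches such that $\sum_P2^{\ell(P)}\le6L$ and each ring $\ell$ contains at most $\lceil L/2^\ell\rceil$ of the patches.
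\end{proposition}

Let $g_\ell(t)$ be the largest demand of a union of at most $t$ patches in ring $\ell$. A single partition of the ring is good for all $t$, with no loss in the demand covered.

\begin{proposition}\label{pro:canonical}
In polynomial time, each nonempty ring $\ell$ can be partitioned into a sequence of patches such that, for every integer $t\ge1$, the first $256t$ patches (all of them, if there are fewer) have total demand at least $g_\ell(t)$.
\end{proposition}

We call these the \emph{canonical} patches.

\subsection{Rounding fractional choices of vehicles}

Both of our algorithms use the following proposition to handle fixed costs.

\begin{proposition}\label{pro:select}
Let $\mathcal G$ be a set of vehicles with weights $w_i\in[0,1]$ and costs $c_i\ge0$. In polynomial time, we can find $Y\subseteq\mathcal G$ with $\sum_{i\in Y}c_i\le2\sum_{i\in\mathcal G}c_iw_i$ such that:

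(1) if the members of $\mathcal G$ that lie in one size group and in one prefix of the order have total weight $m$, then $Y$ contains at least $\lfloor m\rfloor$ of them;

(2) for all $\alpha$ and $k$, if the members of $\mathcal G$ with $\alpha_i\le\alpha$ and $Q_i\ge2^k$ have total weight at least $1$, then $Y$ contains one of them.
\end{proposition}

We also need three published results. Each is achieved in polynomial time.

\begin{theorem}[Shmoys and Tardos \cite{st}]\label{thm:gap}
Suppose that jobs with sizes are fractionally assigned to machines, and that each job--machine pair has a cost. There is an integral assignment of no larger cost that uses only pairs in the support. Its load on each machine is at most the fractional load plus the largest size of a job fractionally assigned to that machine.
\end{theorem}

\begin{theorem}[Goemans and Williamson \cite{gw}; see also \cite{crw}]\label{thm:gw}
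Let $R\subseteq V$.

(1) One can find a tree containing $R\cup\{o\}$ whose length is at most $2\sum_ed_eu_e$ for every $u\ge0$ that satisfies $u(\delta(S))\ge1$ whenever $S\subseteq V$ meets $R$. Here $\delta(S)$ is the set of edges leaving $S$.

(2) Given $\pi>0$, one can find a tree $T$ on a subset of $R\cup\{o\}$ that contains $o$ and satisfies
\[
d(T)+2\pi\,q(R\setminus T)\le2\bigl(d(T^*)+\pi\,q(R\setminus T^*)\bigr)
\]
for every such tree $T^*$.
\end{theorem}

\section{The Unsplittable Setting}\label{sec:unsplit}

\subsection{The algorithm: $ALG_{unsplit}$}

Fix $\eps\in(0,1/10]$. The algorithm first solves the linear program below. The variable $y_i$ indicates that vehicle $i$ is used, and $x_{vi}$ indicates that it serves $v$. The variable $u^\alpha_e$ counts the traversals of edge $e$ by vehicles of class at least $\alpha$.
\begin{equation*}
\begin{aligned}
\min\quad&\sum_if_iy_i+\sum_{v,i}\frac{q_v}{Q_i}2^{\alpha_i+\ell_v}x_{vi}+\sum_\alpha2^\alpha\sum_ed_eu^\alpha_e\\
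\text{s.t.}\quad&\sum_ix_{vi}=1\quad\forall v;\qquad\sum_vq_vx_{vi}\le Q_iy_i\quad\forall i;\\
&0\le x_{vi}\le y_i\le1\quad\forall v,i;\qquad x_{vi}=0\quad\text{if }q_v>Q_i;\\
&u^\alpha(\delta(S))\ge\sum_{i:\alpha_i\ge\alpha}x_{vi}\quad\forall\alpha,\ v\in S\subseteq V;\qquad u\ge0.
\end{aligned}
\end{equation*}
The cut constraints can be separated by minimum cuts. Let $(x,y,u)$ be an optimal solution and $\Lambda$ its value. We call $x_{vi}$ the \emph{mass} of the pair $(v,i)$.

The program overlooks two costs. A vehicle that is used to a small fraction pays only that fraction of its fixed cost. Also, the customers of one patch may be scattered over many vehicles, each of which has to drive there. Steps 2--4 below deal with the first cost, and Step 5 deals with the second.

\medskip\noindent\textbf{Step 1 (patches).}
The \emph{level} $\lambda_v$ of customer $v$ is the largest $\alpha$ with $\sum_{i:\alpha_i\ge\alpha}x_{vi}\ge\eps$. For each $\alpha$, connect the customers of level $\alpha$ to $o$ by Theorem~\ref{thm:gw}(1), double the tree, and partition these customers into patches by Proposition~\ref{pro:cut}. Let $\lambda(P)$ be the common level of the customers in patch $P$.

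\medskip\noindent\textbf{Step 2 (opening vehicles).}
Vehicle $i$ is \emph{heavy} if $y_i\ge\eps^2$, and \emph{light} otherwise. Apply Proposition~\ref{pro:select} to the light vehicles, with $w_i=y_i/\eps^2$ and $c_i=f_i$, to obtain $Y$. The heavy vehicles and those in $Y$ are \emph{open}.

For a light vehicle $i$, let $M_i$ be the total weight of the light vehicles of its size group up to and including $i$ in the order. If $M_i<1$, we call $i$ \emph{early}. Otherwise its \emph{substitute} $\sigma(i)$ is the $\lfloor M_i\rfloor$-th member of $Y$ in that size group. By Proposition~\ref{pro:select}(1), the substitute exists and does not come after $i$. Hence
\begin{equation}\label{eq:subst}
\alpha_{\sigma(i)}\le\alpha_i\quad\text{and}\quad Q_{\sigma(i)}>Q_i/2.
\end{equation}

\noindent\textbf{Step 3 (stragglers).}
A pair $(v,i)$ is \emph{stranded} if $\alpha_i\le\lambda_v$, $q_v\le\eps Q_i$, and $i$ is early. Customer $v$ is a \emph{straggler} if its stranded pairs have total mass at least $\eps$. In that case, let $k_v$ be the largest $k$ such that its stranded pairs with $Q_i\ge2^k$ have mass at least $\eps/2$. In each patch $P$ that contains stragglers, let $k(P)$ be the largest of their values $k_v$. Give all the stragglers of $P$ to one vehicle $i\in Y$ with $\alpha_i\le\lambda(P)$ and $Q_i\ge2^{k(P)}$.

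\medskip\noindent\textbf{Step 4 (a first assignment).}
For each non-straggler $v$, delete its stranded pairs and its pairs with $\alpha_i>\lambda_v$. For each remaining pair with $i$ light and $q_v\le\eps Q_i$, move its mass to $(v,\sigma(i))$. Then rescale the masses of $v$ to sum to $1$. Round this fractional assignment by Theorem~\ref{thm:gap}, with sizes $q_v$ and costs
\[
\kappa(v,i):=\frac{q_v}{Q_i}\Bigl(2^{\alpha_i+\ell_v}+f_i\cdot\mathbf 1[i\text{ is not open}]\Bigr).
\]
Let $\varphi(v)$ be the vehicle that receives $v$. We call $v$ \emph{big} if $q_v>\eps Q_{\varphi(v)}$, and \emph{tiny} otherwise. Big customers stay with their vehicles.

\medskip\noindent\textbf{Step 5 (bundling).}
In each patch $P$, scan the tiny customers in non-increasing order of $Q_{\varphi(v)}$ and form bundles $B_1,B_2,\ldots$ as follows. Add $v$ to the current bundle if the resulting demand is at most $\eps Q_{\varphi(v)}$, and otherwise start a new bundle with $v$. Bundle $B_j$ is a \emph{leader} if $j=1$ or $q(B_j)>\eps q(B_{j-1})$.

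A \emph{job} consists of a leader $B$ and the non-leaders that follow it before the next leader. Its size is its total demand. Assign it fractionally to the vehicles of $B$, giving vehicle $i$ the fraction $q(\{v\in B:\varphi(v)=i\})/q(B)$. Round by Theorem~\ref{thm:gap}, where assigning a job of patch $P$ to vehicle $i$ costs $2^{\alpha_i+\ell(P)}$.

\medskip
Finally, each vehicle makes one round trip for each big customer, each job, and each patch of stragglers given to it. These trips are shortcut into one tour. The algorithm has the following properties.

\begin{property}\label{pr:lp}
We have $\Lambda\le3\OPT$ and $\sum_P2^{\lambda(P)+\ell(P)}\le24\Lambda/\eps$. The open vehicles have total fixed cost at most $2\Lambda/\eps^2$.
\end{property}

\begin{property}\label{pr:straggler}
The vehicles required in Step 3 exist. Each vehicle $i$ receives stragglers of total demand at most $8\eps Q_i$.
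\end{property}

\begin{property}\label{pr:first}
Every non-straggler $v$ satisfies $\alpha_{\varphi(v)}\le\lambda_v$ and $q_v\le Q_{\varphi(v)}$. If $v$ is tiny, then $\varphi(v)$ is open. The load of vehicle $i$ under $\varphi$ is at most $(2+3\eps)Q_i$, and $\sum_v\kappa(v,\varphi(v))\le3\Lambda$.
\end{property}

\subsection{$ALG_{unsplit}$ achieves $O(1/\eps^2)$ approximation}

It remains to analyze Step 5. The idea is that every leader except the first one of its patch is large compared with the vehicles of its customers. The term $\kappa$ can therefore pay for its trip.

\begin{lemma}\label{lem:bundle}
Let $T_i$ be the total demand of the tiny customers with $\varphi(v)=i$. After Step 5, all jobs are on open vehicles. Vehicle $i$ holds jobs of size at most $\eps Q_i/(1-\eps)$ each, and of total size at most $(T_i+\eps Q_i)/(1-\eps)$. The assignment of the jobs costs at most $24\Lambda/\eps+6\Lambda/\eps^2$.
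\end{lemma}

\begin{proof}
Within a bundle, the last customer has the smallest value of $Q_{\varphi(v)}$ and the first has the largest. The rule for forming bundles thus gives, for all $v\in B_j$,
\begin{equation}\label{eq:bundle}
q(B_j)\le\eps Q_{\varphi(v)},\qquad\text{and}\qquad q(B_{j-1})+q(B_j)>\eps Q_{\varphi(v)}\ \text{ if }j\ge2.
\end{equation}

Step 1: loads. The demands of consecutive non-leaders shrink by a factor of $\eps$ or less. So a job with leader $B$ has size at most $q(B)/(1-\eps)$, and the fractional load of vehicle $i$ is at most $T_i/(1-\eps)$. By \eqref{eq:bundle}, every job fractionally assigned to $i$ has size at most $\eps Q_i/(1-\eps)$. Such a vehicle $i$ is open by Property~\ref{pr:first}. Theorem~\ref{thm:gap} now gives the claims on loads.

Step 2: costs. The job of a leader $B$ in patch $P$ has fractional cost
\[
\sum_{v\in B}\frac{q_v}{q(B)}\,2^{\alpha_{\varphi(v)}+\ell(P)}.
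\]
For $B=B_1$, this is at most $2^{\lambda(P)+\ell(P)}$ by Property~\ref{pr:first}. For a leader $B_j$ with $j\ge2$, we have $q(B_{j-1})<q(B_j)/\eps$. By \eqref{eq:bundle}, $q(B_j)>\eps^2Q_{\varphi(v)}/2$ for all $v\in B_j$. Its fractional cost is therefore at most $(2/\eps^2)\sum_{v\in B_j}\kappa(v,\varphi(v))$. Summing over all leaders and applying Properties~\ref{pr:lp} and~\ref{pr:first} completes the proof.
\end{proof}

\begin{theorem}\label{thm:unsplit}
For unsplittable HVR, $ALG_{unsplit}$ finds in polynomial time tours of cost at most $105\OPT/\eps^2$. Each vehicle $i$ has load at most $(2+15\eps)Q_i$ and serves only customers with $q_v\le Q_i$.
\end{theorem}

\begin{proof}
By Properties~\ref{pr:straggler} and~\ref{pr:first} and Lemma~\ref{lem:bundle}, the load of vehicle $i$ is at most
\[
\Bigl(\frac{2+4\eps}{1-\eps}+8\eps\Bigr)Q_i\le(2+15\eps)Q_i.
\]
The same statements show that each of its customers has $q_v\le Q_i$.

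Only big customers use vehicles that are not open. The round trip of a big customer $v$, together with the fixed cost of $\varphi(v)$ if it is not open, costs at most $2\kappa(v,\varphi(v))/\eps$. The stragglers of a patch $P$ cost at most $3\cdot2^{\lambda(P)+\ell(P)}$. The trip of a job costs at most three times its assignment cost. Adding up the open vehicles, big customers, stragglers and jobs, we obtain
\[
\frac{2\Lambda}{\eps^2}+\frac{6\Lambda}{\eps}+\frac{72\Lambda}{\eps}+3\Bigl(\frac{24\Lambda}{\eps}+\frac{6\Lambda}{\eps^2}\Bigr)\le\frac{35\Lambda}{\eps^2}\le\frac{105\OPT}{\eps^2}.\qedhere
\]
\end{proof}

Replacing $\eps$ by $\eps/15$ gives the capacity factor $2+\eps$. With an unlimited fleet, no enlargement is needed.

\begin{corollary}\label{cor:fsm}
The fleet size and mix problem, with arbitrary capacities, fixed costs and cost rates, has a polynomial-time $O(1)$-approximation algorithm.
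\end{corollary}

\begin{proof}
List $n$ copies of each type, which does not change $\OPT$, and apply Theorem~\ref{thm:unsplit} with $\eps=1/10$. Vehicle $i$ then has load at most $3.5Q_i$, and each of its customers fits into it. Pack these customers into groups of demand at most $Q_i$ by Next Fit. Any two consecutive groups have total demand above $Q_i$, so there are at most seven groups. Serve each group by its own vehicle of the same type, along a shortcut of the tour. The cost grows by a factor of at most $7$.
\end{proof}

\section{The Splittable Setting}\label{sec:split}

\subsection{The algorithm: $ALG_{split}$}

We now respect the capacities exactly. The fleet may have no spare capacity, so we can no longer discard mass and rescale. Instead, we reduce the problem to a covering problem on a grid. Throughout this section, a patch means a canonical patch, except where stated otherwise.

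Let $\ell_{\min}:=\min_v\ell_v$. The \emph{base} $b_i$ of vehicle $i$ is the least integer $\ell\ge\ell_{\min}$ with $2^{\alpha_i+\ell}\ge f_i$. The \emph{rows} are the integers from $\ell_{\min}$ up to the largest ring index or base. A \emph{cell} is a pair $\gamma=(\alpha,\ell)$ of a class and a row, and $\price(\gamma):=2^{\alpha+\ell}$. There are polynomially many cells. We order them coordinatewise, so that
\begin{equation}\label{eq:geom}
\sum_{\gamma\le\gamma'}\price(\gamma)\le4\price(\gamma')\quad\text{for every cell }\gamma'.
\end{equation}

\begin{definition}
The \emph{nodes} are the vehicles and the patches. Their \emph{sizes} are $s(i):=Q_i$ and $s(P):=q(P)$. Vehicle $i$ has an \emph{option} $(i,\ell)$ in cell $(\alpha_i,\ell)$ for each row $\ell\ge b_i$, and $(i,b_i)$ is its \emph{base option}. Patch $P$ has an option $(P,\alpha)$ in cell $(\alpha,\ell(P))$ for each class $\alpha$. An option has the price of its cell. A \emph{plan} $X$ is a set of options, and $\price(X)$ is their total price. A plan is \emph{closed} if, with each option, it contains all lower options of the same node.
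\end{definition}

A plan $X$ gives vehicle $i$ the \emph{reach} $\rho_i:=\max\{\ell:(i,\ell)\in X\}$ and patch $P$ the \emph{level} $\lambda_P:=\max\{\alpha:(P,\alpha)\in X\}$, where $\max\emptyset=-\infty$. We say that $i$ and $P$ are \emph{compatible} if $\rho_i\ge\ell(P)$ and $\lambda_P\ge\alpha_i$. The plan is \emph{feasible} if each patch $P$ can receive $q(P)$ from compatible vehicles, with each vehicle $i$ shipping at most $Q_i$. This can be tested by a maximum flow computation.

The algorithm $ALG_{split}$ computes the canonical patches, finds a cheap feasible plan, and converts that plan into tours. The next two lemmas show that working with plans loses only a constant factor.

\begin{lemma}\label{lem:tours}
A feasible plan $X$ can be converted in polynomial time into a solution of cost at most $4\price(X)$.
\end{lemma}

\begin{lemma}\label{lem:plan}
There is a closed feasible plan of price at most $3076\OPT$.
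\end{lemma}

\subsection{A covering formulation}

A \emph{staircase} is a non-decreasing function $z$ from the classes to the rows and $\infty$. It designates at most one option of each node as the \emph{key} of that node:
\begin{itemize}
\item the key of vehicle $i$ is $(i,\max\{b_i,z(\alpha_i)\})$, provided that $z(\alpha_i)<\infty$;
\item the key of patch $P$ is $(P,\alpha)$ for the least $\alpha$ with $z(\alpha)>\ell(P)$, provided that there is one.
\end{itemize}
A node is \emph{active} for $X$ and $z$ if it has a key, and $X$ contains that key or a higher option of the node. We say that $X$ \emph{covers} $z$ if the active nodes have total size at least $q(V)$.

\begin{lemma}\label{lem:hall}
A plan is feasible if and only if it covers every staircase. Given an infeasible plan, a staircase that it does not cover can be found in polynomial time.
\end{lemma}

Take a staircase $z$ and a set $A$ of nodes such that $D:=q(V)-\sum_{a\in A}s(a)>0$. In a closed feasible plan, the nodes outside $A$ whose keys belong to the plan have total size at least $D$. The indicator vector $y$ of such a plan therefore satisfies the knapsack-cover inequality
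\begin{equation}\label{eq:kc}
\sum_{a\notin A,\ a\text{ has a key}}\min\{s(a),D\}\cdot y_{\key(a)}\ \ge\ D.
\end{equation}

\subsection{Rounding a fractional plan}

Let $y$ assign a value in $[0,1]$ to each option, and let $\price(y)$ be the correspondingly weighted sum of prices. An option $\omega$ is \emph{heavy} if $y_\omega\ge1/10$. Otherwise it is \emph{light}, and has \emph{weight} $w_\omega:=10y_\omega<1$. Let $m(\gamma)$ be the total weight of the light options in cell $\gamma$, and let
\[
\mu(\gamma):=\sum_{\gamma'\ge\gamma}m(\gamma').
\]
Cell $\gamma$ is \emph{rich} if $\mu(\gamma)\ge1$, and \emph{poor} otherwise. Every cell below a rich cell is rich.

We divide the light options of each cell into three \emph{families}: base options, other options of vehicles, and options of patches. The plan $X(y)$ consists of:
\begin{enumerate}
\item[(i)] all heavy options;
\item[(ii)] for each family in a rich cell, the $\lceil m\rceil$ options with the largest node sizes, where $m$ is the total weight of the family;
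\item[(iii)] the options selected by Proposition~\ref{pro:select} from the light base options in poor cells, with weights $w$ and with prices as costs. Here each base option is identified with its vehicle.
\end{enumerate}

\begin{lemma}\label{lem:price}
$\price(X(y))\le150\price(y)$.
\end{lemma}

\begin{proof}
Let $W:=\sum_\gamma\price(\gamma)m(\gamma)$, which is ten times the contribution of the light options to $\price(y)$. Part (i) costs at most ten times the contribution of the heavy options. In a rich cell $\gamma$, part (ii) takes at most $m(\gamma)+3\le m(\gamma)+3\mu(\gamma)$ options. By \eqref{eq:geom}, $\sum_\gamma\price(\gamma)\mu(\gamma)\le4W$. So part (ii) costs at most $13W$. Part (iii) costs at most $2W$.
\end{proof}

The next theorem is the core of the analysis. Part (ii) loses nothing in the rich cells. In the poor cells, the keys of a staircase have total weight below $2$, apart from a prefix of base options, which part (iii) handles.

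\begin{theorem}\label{thm:round}
Let $z$ be a staircase, let $A$ be the set of nodes whose keys are heavy, and let $D:=q(V)-\sum_{a\in A}s(a)$. If $D\le0$, or if $y$ satisfies \eqref{eq:kc} for $z$ and $A$, then $X(y)$ covers $z$.
\end{theorem}

\begin{proof}
All nodes of $A$ are active by part (i), so we may assume $D>0$. Each node has at most one key. It thus suffices to find light keys in $X(y)$ whose nodes have total size at least $D$. Say that a light key $\omega$ of a node $a$ \emph{contributes} $\min\{s(a),D\}\,w_\omega$. By \eqref{eq:kc}, the light keys contribute at least $10D$ in total.

\smallskip
Case 1: the light keys in rich cells contribute at least $D$.

Consider a cell $(\alpha,\ell)$. A base option in it is a key if and only if $z(\alpha)\le\ell$. Any other option of a vehicle in it is a key if and only if $z(\alpha)=\ell$. An option of a patch in it is a key if and only if $\alpha$ is the least class with $z(\alpha)>\ell$. So in each family, either all options are keys or none is.

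All weights are below $1$. Hence the contribution of a family of keys with total weight $m$ is at most the sum of its $\lceil m\rceil$ largest node sizes. Summing over the families of keys in rich cells, we see that part (ii) contains light keys of total size at least $D$.

\smallskip
Case 2: the light keys in poor cells contribute more than $9D$.

Let $\alpha^*$ be the least class for which $z(\alpha^*)=\infty$ or the cell $(\alpha^*,z(\alpha^*))$ is poor. If there is no such class, let $\alpha^*=\infty$. We split the light keys in poor cells into three sets.

(a) \emph{Keys of patches.} The least $\alpha$ with $z(\alpha)>\ell$ is non-decreasing in $\ell$. So the cells of these keys form a chain. If the set is nonempty, let $\gamma$ be the lowest cell of this chain. It is poor, so the total weight of the set is at most $\mu(\gamma)<1$.

(b) \emph{Keys of vehicles with $\alpha_i\ge\alpha^*$.} If there are any, then $z(\alpha^*)$ is finite, and all of them lie in cells $\gamma\ge(\alpha^*,z(\alpha^*))$. This last cell is poor, so their total weight is below $1$.

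(c) \emph{Keys of vehicles with $\alpha_i<\alpha^*$.} For such a vehicle, the cell $(\alpha_i,z(\alpha_i))$ is rich. So its key can lie in a poor cell only if it is the base option. Conversely, if its base option lies in a poor cell, then $b_i>z(\alpha_i)$, and the base option is its key. Hence this set is exactly the set $\Pi$ of light base options in poor cells of class below $\alpha^*$. In particular, $\Pi$ is a prefix of the input to part (iii), and consists of keys only.

Sets (a) and (b) contribute less than $2D$, so $\Pi$ contributes more than $7D$. Let $k_0$ be the least integer with $2^{k_0}\ge D$. Suppose first that the options of $\Pi$ with $Q_i\ge2^{k_0}$ have total weight at least $1$. By Proposition~\ref{pro:select}(2), one of them is in $X(y)$, and we are done.

Otherwise, those options contribute less than $D$. Let $m_k$ be the weight of $\Pi$ in size group $k$. Then $\sum_{k<k_0}2^{k+1}m_k>6D$. By Proposition~\ref{pro:select}(1), the options of $\Pi$ in $X(y)$ have total size at least
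\[
\sum_{0\le k<k_0}2^k(m_k-1)>3D-2^{k_0}>D.\qedhere
\]
\end{proof}

\subsection{$ALG_{split}$ achieves $O(1)$ approximation}

\begin{theorem}\label{thm:split}
HVR with splittable demands, and in particular with unit demands, has a polynomial-time $O(1)$-approximation algorithm that respects all capacities and uses each vehicle at most once.
\end{theorem}

\begin{proof}
For $\tau>0$, let $K_\tau$ be the polytope of all $y$ with entries in $[0,1]$ that satisfy $\price(y)\le\tau$ and all inequalities \eqref{eq:kc}. Each of these inequalities has polynomial encoding length. We run the ellipsoid method \cite{gls} on $K_\tau$, and answer a query $y$ as follows.

If $y$ violates a bound on an entry or the bound on the price, we return that constraint. Otherwise we compute $X(y)$. If $X(y)$ is feasible, we stop, and $\price(X(y))\le150\tau$ by Lemma~\ref{lem:price}. If it is infeasible, Lemma~\ref{lem:hall} gives a staircase $z$ that it does not cover. By Theorem~\ref{thm:round}, $y$ then violates \eqref{eq:kc} for $z$ and the set $A$ of nodes with heavy keys. We return this inequality.

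After polynomially many queries, we either stop with a feasible plan or learn that $K_\tau$ is empty. Let $\Gamma$ be the minimum price of a closed feasible plan. Then $K_\tau$ is nonempty for all $\tau\ge\Gamma$. We start with $\tau$ equal to the smallest price of a cell, and double it until a plan is found. This happens with $\tau\le2\Gamma$. By Lemmas~\ref{lem:tours} and~\ref{lem:plan}, the resulting tours cost at most $4\cdot300\cdot3076\OPT$.
\end{proof}

\appendix
\bigskip
{\noindent\LARGE\bf APPENDICES}

\section{Preliminaries}

\begin{proof}[Proof of Proposition~\ref{pro:cut}]
Parametrize the walk by length on $[0,L]$, starting at $o$, and fix one position for each customer of $U$. For each ring $\ell$, scan its customers in $U$ by position. Start a new patch whenever the position exceeds the first position of the current patch by more than $2^\ell$. The resulting sets are patches. Their first positions are more than $2^\ell$ apart, so there are at most $\lceil L/2^\ell\rceil$ of them.

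Define $h:[0,L]\to\mathbb R$ by interpolating $d(o,\cdot)$ linearly along each edge of the walk. Then $h$ is $1$-Lipschitz and $h(0)=h(L)=0$. To a patch of ring $\ell$, associate the interval of radius $2^{\ell-2}$ around its first position. At that position, $2^{\ell-1}<h\le2^\ell$. So the interval lies in $[0,L]$, and $2^{\ell-2}<h\le5\cdot2^{\ell-2}$ holds on it. Intervals of the same ring are disjoint, and a given value of $h$ satisfies these bounds for at most three integers $\ell$. Hence $\sum_P2^{\ell(P)-1}\le3L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:canonical}]
Let $R$ be the ring, and scale distances so that $2^\ell=1$. For a tree $T$, let $q(T)$ be the demand of its customers.

Step 1: given $t$, we find at most $64t$ patches whose union has demand at least $g:=g_\ell(t)$.

A union of at most $t$ patches can be connected to $o$ by a tree of length at most $2t$. So the tree $T_\pi$ of Theorem~\ref{thm:gw}(2) satisfies
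\begin{equation}\label{eq:lagr}
q(T_\pi)\ge g+\frac{d(T_\pi)-4t}{2\pi}.
\end{equation}
Compute $T_\pi$ for all powers of two from some $\pi_0\le1/q(R)$ to some $\pi_1>2t$. Comparing with the tree $\{o\}$ gives $d(T_{\pi_0})\le2$. By \eqref{eq:lagr}, $q(T_{\pi_1})>g-1$, and so $q(T_{\pi_1})\ge g$ by integrality. By Proposition~\ref{pro:cut}, the customers of a tree of length at most $8t$ can be cut into at most $16t$ patches. We are therefore done if $d(T_{\pi_1})\le8t$.

Otherwise, there is $\pi$ such that $T':=T_{\pi/2}$ and $T:=T_\pi$ satisfy $d(T')\le8t<d(T)$. Take the at most $16t$ patches of $T'$. By \eqref{eq:lagr}, the shortfall $g-q(T')$ is at most $4t/\pi$. We may assume that it is positive. Again by \eqref{eq:lagr},
\[
q(T\setminus T')\ge q(T)-g\ge\frac{d(T)}{4\pi}.
\]
Cut the customers of $T\setminus T'$ into $N\le\lceil2d(T)\rceil\le3d(T)$ patches. If $N\le48t$, add all of them; the union then has demand at least $q(T)\ge g$. Otherwise, add the $48t$ patches of largest demand. Their total demand is at least $(48t/N)\cdot d(T)/(4\pi)\ge4t/\pi$, which makes up the shortfall.

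Step 2: Apply Step 1 for $t=1,2,4,\ldots$, up to the first power of two that is at least $|R|$, and concatenate the lists. The last list covers $R$. Remove from each patch the customers of earlier patches, and delete the patches that become empty. For any $t\ge1$, some power $2^j<2t$ that we used has $g_\ell(2^j)\ge g_\ell(t)$. The lists up to this one contain fewer than $128\cdot2^j<256t$ patches.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:select}]
We find one set for each condition, of cost at most $\sum_ic_iw_i$ each, and take their union. In both cases we minimize $\sum_ic_i\xi_i$ over $\xi\in[0,1]^{\mathcal G}$ subject to covering constraints with integer right-hand sides that $w$ satisfies. It suffices to show that the constraint matrix is totally unimodular.

For (1), there is one constraint for each size group and prefix. If the columns are listed by size group, and by the fixed order within each group, then the ones in each row are consecutive.

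For (2), consider the classes $\alpha$ for which the members of $\mathcal G$ of class at most $\alpha$ have weight at least $1$. For each of them, let $k(\alpha)$ be the largest $k$ for which the hypothesis of (2) holds. It is enough to impose the constraint for $\alpha$ and $k(\alpha)$. Vehicle $i$ appears in this constraint if and only if $\alpha\ge\alpha_i$ and $2^{k(\alpha)}\le Q_i$. Since $k(\alpha)$ is non-decreasing, the ones in each column are consecutive.
\end{proof}

\section{The unsplittable setting}

\begin{proof}[Proof of Property~\ref{pr:lp}]
An optimal solution, with tour lengths $L_i$, gives a feasible point of the linear program. If vehicle $i$ serves $v$, then $2^{\ell_v}<2d(o,v)\le L_i$. Since the load of $i$ is at most $Q_i$, the first two terms of the objective sum to at most $\OPT$. The third term is $\sum_iL_i\sum_{\alpha\le\alpha_i}2^\alpha\le2\OPT$.

The vector $u^\alpha/\eps$ satisfies the cut condition of Theorem~\ref{thm:gw}(1) for the customers of level $\alpha$. So the doubled tree has length at most $(4/\eps)\sum_ed_eu^\alpha_e$. Applying Proposition~\ref{pro:cut}, multiplying by $2^\alpha$ and summing over $\alpha$ gives the second claim. The last claim follows from the definition of heavy vehicles and Proposition~\ref{pro:select}.
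\end{proof}

\begin{proof}[Proof of Property~\ref{pr:straggler}]
Let $v$ be a straggler. Since $x_{vi}\le y_i$, the light vehicles with $\alpha_i\le\lambda_v$ and $Q_i\ge2^{k_v}$ have total weight at least $(\eps/2)/\eps^2\ge1$. By Proposition~\ref{pro:select}(2), one of them is in $Y$. Choosing $v\in P$ with $k_v=k(P)$ gives the required vehicle.

A vehicle $i$ in size group $k$ receives only stragglers with $k_v\le k$. By the maximality of $k_v$, each such straggler has mass at least $\eps/2$ on early vehicles in size groups at most $k$. The early vehicles of one size group have total weight below $1$, so their values $y_j$ sum to less than $\eps^2$. The total demand of all stragglers with $k_v\le k$ is thus at most
\[
\frac2\eps\sum_{\substack{j\text{ early}\\Q_j<2^{k+1}}}Q_jy_j\le\frac2\eps\sum_{k'\le k}2^{k'+1}\eps^2\le8\eps2^k\le8\eps Q_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Property~\ref{pr:first}]
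A non-straggler has mass below $\eps$ on classes above its level, and mass below $\eps$ on stranded pairs. So the rescaling factor is at most $1/(1-2\eps)$. A remaining pair with $i$ light and $q_v\le\eps Q_i$ is not stranded. Hence $i$ is not early, and $\sigma(i)$ is defined.

By \eqref{eq:subst}, every pair $(v,i)$ in the resulting support satisfies $\alpha_i\le\lambda_v$ and $q_v\le Q_i$. If $i$ is not open, then the pair was not moved, and $q_v>\eps Q_i$. Theorem~\ref{thm:gap} preserves these facts.

The vehicles $i$ with a given substitute $j$ lie in one size group and have the same value of $\lfloor M_i\rfloor$. So their total weight is below $2$. Each has load at most $Q_iy_i\le2\eps^2Q_jw_i$ in $x$. The fractional load of $j$ is therefore at most
\[
\frac{1+4\eps^2}{1-2\eps}\,Q_j\le(1+3\eps)Q_j,
\]
and rounding adds at most $Q_j$.

By \eqref{eq:subst}, moving a pair at most doubles $(q_v/Q_i)2^{\alpha_i+\ell_v}$. A vehicle $i$ that is not open receives no moved mass, and $\sum_v(q_v/Q_i)f_ix_{vi}\le f_iy_i$. So the fractional cost is at most $2\Lambda/(1-2\eps)\le3\Lambda$, and rounding does not increase it.
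\end{proof}

\section{The splittable setting}

\begin{proof}[Proof of Lemma~\ref{lem:tours}]
Compute an integral shipment from vehicles to compatible patches. While its support contains a cycle, alternately increase and decrease the amounts along the cycle until one of them vanishes. The support then becomes a forest. Within each patch, distribute the amounts received among its customers in integers. Vehicle $i$ makes one round trip to each patch that it supplies.

For an edge $(i,P)$ of the forest, compatibility gives
\[
2^{\alpha_i+\ell(P)}\le\min\bigl\{2^{\alpha_i+\rho_i},\,2^{\lambda_P+\ell(P)}\bigr\}.
\]
Root each tree of the forest, and charge every edge to the highest option in $X$ of its child endpoint. Each option is charged at most once, so the travel cost is at most $3\price(X)$. A used vehicle has $f_i\le2^{\alpha_i+b_i}\le2^{\alpha_i+\rho_i}$, so the fixed costs are at most $\price(X)$.
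\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Fix an optimal solution, with tour lengths $L_i$. We choose at most one option per node and then add all lower options, which at most doubles the price.

Step 1: vehicles. If vehicle $i$ is used and $\ell$ is the outermost ring it visits, give it the reach $\max\{b_i,\ell\}$. If $\ell\ge b_i$, the price is $2^{\alpha_i+\ell}\le r_iL_i$. Otherwise $b_i>\ell_{\min}$, and the price is less than $2f_i$ by the minimality of $b_i$. These options cost at most $2\OPT$.

Step 2: patches. Cut each optimal tour into (not necessarily canonical) patches by Proposition~\ref{pro:cut}, and tag each of them with the class of its vehicle. For a nonempty ring $\ell$, let $a_1\ge a_2\ge\cdots\ge a_p$ be the tags in this ring. The tagged patches cover the ring. By Proposition~\ref{pro:canonical}, the ring thus has at most $256p$ canonical patches. Give the $j$-th one the level $a_{\lceil j/256\rceil}$. Over all rings, these options cost at most $256\cdot6\sum_ir_iL_i\le1536\OPT$.

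Step 3: feasibility. In each ring $\ell$, let every vehicle ship the same amount as in the optimal solution. Take the vehicles in non-increasing order of class, and fill the canonical patches in sequence. Suppose that $t$ tags in the ring are at least $\alpha$. Then the vehicles of class at least $\alpha$ ship at most $g_\ell(t)$ there. This amount fits into the first $256t$ canonical patches, all of which have level at least $\alpha$. So each vehicle ships only to compatible patches.

The closed plan has price at most $2(2+1536)\OPT=3076\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hall}]
A plan covers $z$ if and only if the total capacity of the active vehicles is at least the total demand of the inactive patches. A patch $P$ is inactive if and only if $z(\alpha)\le\ell(P)$ for all classes $\alpha\le\lambda_P$.

Suppose that the plan is feasible. If vehicle $i$ is compatible with an inactive patch $P$, then $\alpha_i\le\lambda_P$, and hence $\rho_i\ge\ell(P)\ge z(\alpha_i)$. Also $\rho_i\ge b_i$, so $i$ is active. The inactive patches are therefore supplied by active vehicles only, and $z$ is covered.

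Suppose that the plan is infeasible. A minimum cut gives a set $\mathcal S$ of patches whose demand exceeds the capacity of the vehicles compatible with some patch in $\mathcal S$. Define
\[
z(\alpha):=\min\{\ell(P):P\in\mathcal S,\ \lambda_P\ge\alpha\},
\]
with $\min\emptyset=\infty$. This is a staircase, and every patch in $\mathcal S$ is inactive for it. An active vehicle $i$ has $\rho_i\ge z(\alpha_i)$, so it is compatible with a patch that attains the minimum in $z(\alpha_i)$. Hence the capacity of the active vehicles is less than the demand of $\mathcal S$, and $z$ is not covered.
\end{proof}

\end{document}
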